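\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Fast domino packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{domino packing} problem asks how many dominoes fit into a region. For a region with $n$ corners, holes allowed, Aamand, Abrahamsen, Ahle and Rasmussen solved it in nearly cubic time in~$n$. We bring this down to $n^{1+o(1)}$, which is the optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Let $R$ be a \emph{region}, that is, a finite union of cells of the square grid, possibly with holes. Denote by $\nu(R)$ the largest number of non-overlapping dominoes in~$R$. Computing $\nu(R)$ is the \emph{domino packing problem}. It is the \emph{Maximum Matching} problem for the graph of cells, and so it can be solved in nearly linear time in the area~$|R|$, see~\cite{BKMNW}.

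More is known about the special question of whether $2\nu(R)=|R|$. Thurston~\cite{Thu} answered it for simply connected regions using \emph{height functions}. Pak, Sheffer and Tassy~\cite{PST} then showed that only a sparse set of heights is ever needed, and obtained an $O(p\log p)$ algorithm, where $p$ is the perimeter.

The usual description of a polygon, however, is the list of its \emph{corners}, with coordinates written in binary. Both the area and the perimeter can be exponential in the length of this list. The first polynomial algorithm for such input is quite recent.

\begin{thm}[Aamand, Abrahamsen, Ahle and Rasmussen \cite{AAAR}]\label{t:aaar}
For a region $R$ with $n$ corners, the number $\nu(R)$ can be computed in time $O(n^3\operatorname{polylog} n)$.
\end{thm}

To our knowledge this is still the best published bound, even for deciding tileability. Our main result closes the gap between it and the time needed to read the input.

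\begin{thm}\label{t:main}
For a region $R$ with $n$ corners and any number of holes, the number $\nu(R)$ can be computed deterministically in time $n^{1+o(1)}$.
\end{thm}

As in~\cite{AAAR}, an arithmetic operation on coordinates counts as one step. We make only $O(n\log n)$ such steps, and all the others involve words of $O(\log n)$ bits. The algorithm returns the number $\nu(R)$, but not a packing (see~\S\ref{ss:fin-open}).

The method is not specific to dominoes. It also gives the following routing result, for which the direct approach takes quadratic time (see~\S\ref{ss:fin-grid}).

\begin{thm}\label{t:paths}
Let $R$ be a region with at most $n$ corners, in which at most $n$ cells are marked as sources or sinks. The largest number of edge-disjoint paths in the graph of cells, leading from distinct sources to distinct sinks, can be computed deterministically in time $n^{1+o(1)}$.
\end{thm}

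We take two ideas from~\cite{PST}. The interior of a featureless area may be forgotten as long as the heights on its boundary satisfy certain distance inequalities, and this can be exploited at many scales at once. For tilings, the inequalities lead to a shortest path problem. For packings they do not, since the uncovered cells are unknown and there is no global height function. The new step is to encode the inequalities by a small \emph{flow network}. The encoding depends on the current flow and is accurate only up to a constant factor, but iterating it gives the exact answer.

\smallskip

We proceed as follows. Section~\ref{s:ext} contains the boundary criterion and its encoding by a network. In Section~\ref{s:alg} we turn these into a maximum flow algorithm for a class of succinctly described graphs. Theorems~\ref{t:main} and~\ref{t:paths} are deduced in Section~\ref{s:dom}, and Section~\ref{s:fin} discusses earlier work and what remains open.

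\section{Extension theorems}\label{s:ext}

\noindent
A \emph{network} is a graph, directed or not, with nonnegative capacities and a set of \emph{terminals}. A \emph{flow} respects the capacities and is conserved at all other nodes. We write $\dv f$ for the vector of net outflows at the terminals. For a flow $f$ in an undirected network $H$, the \emph{residual network} $H_f$ has two opposite arcs for each edge, each with the capacity left unused in its direction. Flows in $H_f$ correspond to differences $f'-f$, where $f'$ is a flow in~$H$.

\subsection{The boundary criterion}
A \emph{block} is a rectangular array of non-terminal nodes, with columns $1,\dots,\ell$ and rows $1,\dots,k$. Column $x$ has vertical edges of capacity $a_x>0$ at \emph{levels} $0,\dots,k$, where level $i$ lies between rows $i$ and $i+1$. Row $i$ has horizontal edges of capacity $w_i\ge0$ at \emph{positions} $0,\dots,\ell$. The edges at levels $0,k$ and at positions $0,\ell$ leave the block, and are called \emph{boundary edges}. Put $W=\sum a_x$ and $w=\sum w_i$.

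We measure flow upwards and to the right. Denote its values on the bottom, top, left and right boundary edges by $b_x$, $t_x$, $p_i$ and $q_i$, respectively, and set
\[
U_i=\sum_x b_x+\sum_{j\le i}(p_j-q_j),\qquad
F_x=\sum_i p_i+\sum_{y\le x}(b_y-t_y).
\]
We also allow \emph{isolated} blocks, in which the bottom and top edges are missing. For these we put $b=t=0$.

\begin{lem}\label{l:crit}
Values $b,t,p,q$ within the capacities extend to a flow through the block if and only if $U_k=\sum_x t_x$ and
\begin{equation}\label{eq:crit}
|U_i|\le W \ \ (0\le i\le k),\qquad |F_x|\le w\ \ (0\le x\le \ell).
\end{equation}
\end{lem}

\begin{proof}
In any extension, $U_i$ is the total flow at level $i$ and $F_x$ is the total flow at position~$x$. This proves necessity.

For sufficiency, define heights on the boundary of $\{0,\dots,\ell\}\times\{0,\dots,k\}$ by
\begin{align*}
h(x,0)&=\textstyle\sum_{y\le x}b_y, & h(x,k)&=h(0,k)+\textstyle\sum_{y\le x}t_y,\\
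h(0,i)&=-\textstyle\sum_{j\le i}p_j, & h(\ell,i)&=h(\ell,0)-\textstyle\sum_{j\le i}q_j .
\end{align*}
The two values at $(\ell,k)$ agree since $U_k=\sum t_x$. Moreover, $U_i=h(\ell,i)-h(0,i)$ and $F_x=h(x,0)-h(x,k)$. Let $\xi_x=a_1+\dots+a_x$ and $\eta_i=w_1+\dots+w_i$, and put
\begin{equation}\label{eq:ext}
\begin{split}
\bar h(x,i)=\min\bigl\{&h(x,0)+\eta_i,\ \ h(x,k)+w-\eta_i,\\
&h(0,i)+\xi_x,\ \ h(\ell,i)+W-\xi_x\bigr\}.
\end{split}
\end{equation}
On the bottom side the first term is the smallest: compare it with the second using $|F_x|\le w$, and with the other two using $|b_y|\le a_y$. The other sides are similar, so $\bar h=h$ on the boundary. Each term, and hence $\bar h$, changes by at most $a_x$ from $x-1$ to $x$, and by at most $w_i$ from $i-1$ to~$i$. Now send $\bar h(x,i)-\bar h(x-1,i)$ up column $x$ at level~$i$, and $\bar h(x,i-1)-\bar h(x,i)$ along row $i$ at position~$x$. This is the desired flow.
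\end{proof}

\subsection{Two kinds of blocks}
Fix a flow $f$ through a non-isolated block. Let
\[
\sigma_i^\pm=W\mp U_i,\qquad \tau_x^\pm=w\mp F_x .
\]
Thus $\sigma_i^+$ and $\sigma_i^-$ are the total residual capacities up and down at level~$i$, while $\tau_x^+$ and $\tau_x^-$ are those to the right and to the left at position~$x$. Note that
\begin{equation}\label{eq:drift}
|F_x-F_y|\le 2W\quad\text{for all }x,y.
\end{equation}
The block is \emph{loose} if $\tau_0^+\ge4W$ and $\tau_\ell^-\ge4W$. It is \emph{leaning} if
\begin{equation}\label{eq:lean}
-W/2\le U_i\le U_k\quad\text{for all } i,
\end{equation}
or if this holds after reversing the flow, turning the block upside down, or both.

\begin{lem}\label{l:split}
A block that is not loose can be cut along levels into at most $20$ leaning blocks and at most $9$ single rows.
\end{lem}

\begin{proof}
By symmetry, assume that $\tau_0^+<4W$. Then $\tau_\ell^+<6W$ by~\eqref{eq:drift}, and
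\[
\sum_i|U_i-U_{i-1}|=\sum_i|p_i-q_i|\le\sum_i\bigl[(w_i-p_i)+(w_i-q_i)\bigr]=\tau_0^++\tau_\ell^+<10W.
\]
Split the levels greedily into groups of consecutive levels, over each of which $U_i$ has total variation at most~$W$. There are at most $10$ groups. The rows between neighboring groups are the single rows. Within a group, either all $U_i\ge-W/2$ or all $U_i\le W/2$. Cut it at a level where $U_i$ is largest in the first case, and smallest in the second. Each nonempty part is leaning.
\end{proof}

\subsection{Substitutes}
We now replace the residual network inside a block by a simpler directed network, its \emph{substitute}. The boundary edges and their residual capacities are retained. For an isolated block, we just contract each row to one node. For a loose or leaning block, the substitute has three parts.

\begin{itemize}[leftmargin=0.2in]
\item Two \emph{rails} $u_1,\dots,u_k$ and $v_1,\dots,v_k$. The left and right boundary edges of row $i$ are attached to $u_i$ and~$v_i$. For $1\le i<k$, the arcs $u_i\to u_{i+1}$ and $v_i\to v_{i+1}$ have capacity $\sigma_i^+$, and their reverses have capacity~$\sigma_i^-$.
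\item \emph{Forward rungs} $u_i\to v_i$ of capacity $w_i-p_i$, and \emph{backward rungs} $v_i\to u_i$ of capacity $w_i+q_i$. Their total capacities are $\tau_0^+$ and $\tau_\ell^-$. Either family may be omitted, as specified below.
\item Two new rows $A$ and $B$, of $\ell$ nodes each. The bottom edges are attached to~$A$, and the top edges to~$B$. The edges at positions $0$ and $\ell$ join $A$ to $u_1,v_1$, and $B$ to $u_k,v_k$. We give the new rows capacities and a base flow, and put their residual arcs into the substitute.
\end{itemize}

For a \emph{loose} block, all rungs are present. The rows $A$ and $B$ have capacity $3W$ and are not joined to each other. At position $x$ they carry $\sum_{y\le x}b_y$ and $-\sum_{y\le x}t_y$, respectively. Their residual capacities therefore lie between $2W$ and~$4W$.

For a \emph{leaning} block we may assume~\eqref{eq:lean}. The other cases follow by symmetry, since reversing a flow reverses all residual arcs. Let $s=\sigma_k^+$, so that
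\begin{equation}\label{eq:s}
s\le\sigma_i^+,\qquad s\le 2W,\qquad W/2\le\sigma_i^-\le 2W\qquad\text{for all }i.
\end{equation}
Include the forward rungs only if $\tau_0^+>2s$, and the backward rungs only if $\tau_\ell^->2s$. Let $\theta^+\in\{0,\tau_0^+\}$ and $\theta^-\in\{0,\tau_\ell^-\}$ be the total capacities of the rungs included. For $x\le x'$ we have $F_{x'}-F_x\le\sum_y(a_y-t_y)=s$. Hence $\tau_x^+\ge\tau_0^+-s$ and $\tau_x^-\ge\tau_\ell^--s$, which gives
\begin{equation}\label{eq:theta}
\tau_x^\pm\ge\theta^\pm/2\quad\text{for all }x.
\end{equation}
Join $A$ to $B$ in column $x$ by an edge of capacity $a_x$ carrying~$t_x$. Row $B$ gets capacity $(\theta^++\theta^-)/8$ and the constant flow $(\theta^--\theta^+)/8$. Row $A$ gets what remains of the capacity $w$ and of the flow~$F_x$. The residual capacities to the right and to the left are then $\theta^\pm/4$ in~$B$, and $\tau_x^\pm-\theta^\pm/4\ge\tau_x^\pm/2$ in~$A$.

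In both cases, the base flow is conserved at every node of $A$ and~$B$.

\begin{thm}\label{t:sub}
Consider an isolated, loose or leaning block with a flow~$f$. Let $\delta$ be an assignment of values to its boundary edges, within their residual capacities.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\delta$ extends to a residual flow through the block, then $\delta/32$ extends to a flow through the substitute.
\item If $\delta$ extends to a flow through the substitute, then $f+\delta/32$ extends from the boundary edges to a flow through the block.
\end{enumerate}
\end{thm}

\begin{proof}
For an isolated block, (a) is clear. Part (b) follows from Lemma~\ref{l:crit}, since $F_x=\sum p_i$ does not depend on~$x$. Assume from now on that the block is loose or satisfies~\eqref{eq:lean}.

\smallskip\noindent\emph{Part} (b).
Let $\delta U_i$ and $\delta F_x$ be the quantities $U_i$ and $F_x$ computed from~$\delta$. By Lemma~\ref{l:crit}, it suffices to show that $\pm\delta U_i\le32\sigma_i^\pm$ for $0<i<k$, and $\pm\delta F_x\le32\tau_x^\pm$ for all~$x$.

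The number $\delta U_i$ is the net flow through the substitute out of the set formed by $A$ and all $u_j,v_j$ with $j\le i$. This flow uses two rail arcs and, in the leaning case, the edges between $A$ and~$B$. For a loose block we get $\pm\delta U_i\le2\sigma_i^\pm$. For a leaning block, \eqref{eq:s} gives
\[
\delta U_i\le2\sigma_i^++s\le3\sigma_i^+,\qquad -\delta U_i\le 2\sigma_i^-+2W\le6\sigma_i^-.
\]

Similarly, $\delta F_x$ is the net flow out of the set formed by the left rail and the first $x$ nodes of $A$ and of~$B$. This flow uses the rungs and one edge of each new row. For a leaning block, \eqref{eq:theta} gives $\pm\delta F_x\le\theta^\pm+\tau_x^\pm\le3\tau_x^\pm$. For a loose block, \eqref{eq:drift} gives $\tau_x^+\ge\max\{\tau_0^+/2,\,2W\}$, so $\delta F_x\le\tau_0^++8W\le6\tau_x^+$. The bound on $-\delta F_x$ is symmetric.

\smallskip\noindent\emph{Part} (a).
Decompose the residual flow into cycles, which we discard, and weighted paths from one boundary edge to another. The paths crossing level $i$ upwards have total weight at most~$\sigma_i^+$, and likewise for $\sigma_i^-$ and~$\tau_x^\pm$. The paths with an end on the bottom have total weight at most~$2W$, and so do those with an end on the top. We reroute every path through the substitute, and check that no arc receives more than $20$ times its capacity.

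In both cases we use the following two rules.
\begin{enumerate}
\item A path with both ends on the left, or both on the right, follows the rail on that side.
\item A path from one of these sides to the other takes the rung in the row where it enters, if this rung is present, and then follows the rail.
\end{enumerate}
The rungs are not overloaded, as each has the residual capacity of the corresponding boundary edge.

For a loose block, connect each end on the bottom or top to a rail along $A$ or~$B$, and complete the path along that rail. A path with both ends on the bottom stays in~$A$, and one with both ends on the top stays in~$B$. A rail arc at level $i$ is used only by paths which crossed level $i$ in the same direction, and each new row receives at most~$2W$. No arc is overloaded.

For a leaning block we add two more rules.
\begin{enumerate}[resume]
\item Among the paths from the top to the right side, select those with the highest exits, of total weight $\theta^+$ (all of them, if they weigh less). One path may have to be split for this. Route them along $B$ to $v_k$, and then down the rail. Treat the paths from the top to the left side in the same way, using~$\theta^-$.
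\item Every other path goes from its entrance to~$A$, along~$A$, and then to its exit. Here a top edge is connected with $A$ by the vertical edge in its column, and a side edge is connected with $A$ by the rail.
\end{enumerate}
An arc of $A$ at position $x$ is used only by paths which crossed position $x$ in the same direction, so it receives at most twice its capacity. An arc of $B$ receives at most four times its capacity. An arc between $A$ and $B$ is used only by paths that use the top edge of its column in the same direction, and the two have equal capacities. It remains to check the rails. By symmetry we consider only the right one.

The arc $v_{i+1}\to v_i$ receives at most $\sigma_i^-\le2W$ from rules (1) and~(2), and at most $4W$ from paths with an end on the top or bottom. The only other paths using it go from right to left under rule~(4). They exist only if $\tau_\ell^-\le2s$, and so weigh at most~$4W$. The total is at most $10W\le20\sigma_i^-$.

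The arc $v_i\to v_{i+1}$ is used only by paths that exit on the right above level~$i$. Those covered by rules (1) and~(2), and those entering from the bottom, crossed level $i$ upwards. Together they weigh at most~$\sigma_i^+$. Those going from left to right under rule~(4) exist only if $\tau_0^+\le2s$, and so weigh at most~$2\sigma_i^+$. Finally, the paths from the top that exit on the right above level $i$ weigh at most
\[
\sum_{j>i}(w_j-q_j)=\sum_{j>i}(w_j-p_j)+U_k-U_i\le\tau_0^++\sigma_i^+ .
\]
Rule (3) takes the highest $\theta^+$ of this weight, and sends it only downwards. Since $\tau_0^+-\theta^+\le2s$, at most $3\sigma_i^+$ is left for rule~(4). The total is at most $6\sigma_i^+$, which completes the proof.
\end{proof}

\section{Algorithm for maximum flow}\label{s:alg}

\subsection{Outline}
A \emph{woven network} is described by the following data.
\begin{itemize}[leftmargin=0.2in]
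\item A sequence of \emph{columns}, where column $x$ has \emph{width} $a_x>0$.
\item A set of \emph{bars}. A bar has an interval of columns and a \emph{thickness} $w\ge0$. It stands for a path with one node in each of these columns, whose edges have capacity~$w$.
\item A set of \emph{joints}. A joint has a lower bar, an upper bar, and an interval of columns common to both. It stands for an edge of capacity $a_x$ between the two bars in each column $x$ of this interval. Within any one column, the joints directed upwards must form vertex-disjoint directed paths.
\item A set of nodes, the terminals.
\end{itemize}
The \emph{size} is the total number of bars, joints and terminals. A woven network of size $m$ with $m$ columns may have $\Theta(m^2)$ nodes.

A \emph{supply} is a function $\gamma$ on the terminals. A flow $f$ is \emph{admissible} if $\dv f(v)$ lies between $0$ and $\gamma(v)$ for each terminal~$v$. Its \emph{value} is the sum of $\dv f(v)$ over all $v$ with $\gamma(v)>0$. Let $\mu$ denote the largest value of an admissible flow.

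\begin{thm}\label{t:woven}
Let $H$ be a woven network of size at most $m$, with at most $m$ columns. Suppose that all widths, thicknesses and supplies are integers of absolute value at most $\Lambda$, where $\Lambda\ge2$. Then $\mu$ can be computed deterministically in time $m^{1+o(1)}(\log\Lambda)^{O(1)}$.
\end{thm}

We cannot afford to write a flow down, so we represent it by an \emph{oracle}. A query asks either for the flow on one horizontal edge, or for the total flow through a joint over an interval of columns. The algorithm works in rounds. In each round it builds a small approximation of the residual network, finds a maximum flow there, and uses it to improve the current flow. It then rebuilds the oracle, so that queries do not become slower from round to round. Until the proof of Theorem~\ref{t:woven}, we measure time in arithmetic operations.

\subsection{Partitioning the network}\label{ss:part}
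Let $H$ have size $m$ and at most $\kappa^d$ columns, where $\kappa\ge2$ and $d\ge1$. Divide the columns into at most $\kappa$ intervals, called \emph{slabs}, with at most $\kappa^{d-1}$ columns each. There are at most $\kappa m$ \emph{crossing edges} between different slabs.

A bar meeting a slab $S$ is \emph{special} in $S$ if the slab contains its first or last column, one of its terminals, or the first or last column of one of its joints. Otherwise it is \emph{plain}. Summed over all slabs, there are at most $4m$ special bars.

A plain bar extends beyond $S$ on both sides, and each of its joints that meets $S$ covers~$S$. The joints thus link the plain bars into paths, which we call \emph{chains}. A chain joined in $S$ to no special bar forms an isolated block. The number of other chains is at most twice the number of special bars. From each of these we set aside the first and the last bar. The remaining bars, if any, form a block when restricted to~$S$.

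Below we replace each of these non-isolated blocks by at most $49$ bars, delete the isolated blocks, and remove the crossing edges. This leaves a woven network $H_S$ on the columns of each slab~$S$. Its terminals are the terminals of $H$ in $S$, together with all nodes in the first and last columns of~$S$. Every joint of $H_S$ either comes from a joint with an end in~$S$, or covers~$S$, and a bar lies in at most two joints of the latter kind. Hence the sizes of all the $H_S$ add up to at most $Cm$, for an absolute constant~$C$. If we partition recursively, the networks at depth $j$ have total size at most~$C^jm$.

We will use three observations about oracles.
\begin{enumerate}[label={(O\arabic*)}]
\item The numbers $p_i,q_i,U_i$ for all blocks are found with $O(\kappa m)$ queries. After that, $F_x$ and the partial sums of $b$ and $t$ cost at most two queries each.
\item Suppose that the values $p,q$ of a block are stored, and that $b,t$ are given by an oracle. With partial sums precomputed, formula~\eqref{eq:ext} answers any query inside the block using $O(1)$ queries to $b$ and~$t$.
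\item Suppose that a flow is stored on the crossing edges, and is given by an oracle in each slab. With $O(\kappa m)$ queries we can tabulate the running totals of every joint over the slabs. Any query then reduces to at most two queries within slabs.
\end{enumerate}

\subsection{Storing a flow}
In the next two lemmas, $H$ is a woven network of size $m$ with at most $\kappa^d$ columns, where $d\ge0$, and $f$ is a flow in $H$ given by an oracle with query time~$Q$.

\begin{lem}\label{l:store}
In time $2^{O(d)}\kappa mQ$ one can build an oracle for a flow $f^*$ which has the same divergence as~$f$, and the same total through every joint. The new oracle has query time $2^{O(d)}$ and makes no use of the old one.
\end{lem}

\begin{proof}
For $d=0$ there is one column, and we store $f$ explicitly. Let $d\ge1$. Store $f$ on the crossing edges. Replace each non-isolated block by a single bar of thickness~$w$, carrying $F_x$ at position~$x$. This gives flows $f_S$ in the networks~$H_S$. Apply the lemma recursively to obtain flows~$f_S^*$.

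Let $f^*$ equal $f$ on the crossing edges, and $f_S^*$ on the retained edges of each slab. Consider the resulting boundary values of a non-isolated block. The numbers $p_i,q_i$ and the totals $\sum b_x$, $\sum t_x$ are unchanged. Hence so are $F_0$, $F_\ell$ and all~$U_i$. For $0<x<\ell$, the new $F_x$ is the flow of $f_S^*$ along the new bar, because the divergence at the first node of that bar is unchanged. Thus $|F_x|\le w$, and Lemma~\ref{l:crit} fills in the block. The boundary values of an isolated block are unchanged, so it can be filled in as well. The total at level $i$ of a block is still~$U_i$, and therefore $f^*$ has the required properties.

By (O1), a query to the old flow at depth $j$ costs $2^{O(j)}Q$. By (O2) and~(O3), a query to $f^*$ makes $O(1)$ queries to the flows~$f_S^*$. Each network in the recursion needs $O(\kappa)$ queries per unit of size, and the time bounds follow.
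\end{proof}

\subsection{Approximating the residual network}

\begin{lem}\label{l:proxy}
Let $\alpha=32^d$. In time $2^{O(d)}\kappa mQ$ one can construct a directed network $N$ with $2^{O(d)}\kappa m$ arcs and the same terminals as~$H$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item for every flow $g$ in $H_f$, some flow in $N$ has divergence $(\dv g)/\alpha$;
\item given a flow $\varphi$ in $N$, one can build in time $2^{O(d)}\kappa mQ$ an oracle with query time $2^{O(d)}Q$ for a flow $f'$ in $H$ with $\dv f'=\dv f+(\dv\varphi)/\alpha$.
\end{enumerate}
If all widths, thicknesses and values of $f$ are multiples of~$\varepsilon$, then the capacities of $N$ are multiples of $\varepsilon/8^d$. If the values of $\varphi$ are also multiples of $\varepsilon/8^d$, then those of $f'$ are multiples of $\varepsilon/256^d$.
\end{lem}

\begin{proof}
For $d=0$, take $N=H_f$. Let $d\ge1$ and $\alpha'=\alpha/32$. Cut every non-isolated block that is not loose as in Lemma~\ref{l:split}, and retain the single rows. Then replace all the isolated, loose and leaning blocks by their substitutes. This turns $H_f$ into a directed network~$N^\circ$.

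Each original block has been replaced by at most $2\cdot20+9=49$ bars. The new rows and their base flows, together with the retained edges, form networks $H_S$ with flows~$f_S$, as in~\S\ref{ss:part}. The network $N^\circ$ is the arc-disjoint union of the residual networks $(H_S)_{f_S}$ and a set $E$ of $O(\kappa m)$ further arcs. These come from the crossing edges, the rails and rungs, the edges at positions $0$ and $\ell$ of the new rows, and the contracted isolated blocks. The arcs of $E$ meet $H_S$ only in its terminals. Apply the lemma recursively to each pair $(H_S,f_S)$ to get a network~$N_S$, and let $N$ be the union of $E$ and all the~$N_S$.

To prove (i), apply Theorem~\ref{t:sub}(a) in every block. It gives a flow in $N^\circ$ which equals $g/32$ on the retained edges, including the crossing edges. Divide its part on $E$ by~$\alpha'$. Replace its part on each $H_S$ by a flow in $N_S$ whose divergence is $\alpha'$ times smaller, which exists by induction. The result is a flow in $N$ with divergence $(\dv g)/\alpha$.

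To prove (ii), apply the induction hypothesis to the restriction of $\varphi$ to each~$N_S$, obtaining a flow $f_S'$ in~$H_S$. Let $\psi$ equal $\varphi/\alpha'$ on~$E$, and $f_S'-f_S$ on each~$H_S$. Then $\psi$ is a flow in $N^\circ$ with divergence $(\dv\varphi)/\alpha'$. Put $f'=f+\psi/32$ on the retained edges. By Theorem~\ref{t:sub}(b), this extends through every block, and we use the extension~\eqref{eq:ext}.

By (O1), a query to $f_S$ makes at most two queries to~$f$. By (O2) and~(O3), a query to $f'$ makes $O(1)$ queries to $f$, $f_S$ and~$f'_S$. The bounds on time and size now follow as in Lemma~\ref{l:store}. The only divisions in one step of the recursion are by $8$ in the substitutes, and by $\alpha'$ and $32$ in the definition of~$f'$. The last two claims thus follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:woven}]
We use the theorem of van den Brand et al.~\cite{BCK}, which builds on~\cite{CKL}: a maximum flow in a directed graph with $M$ arcs and polynomially bounded integer capacities can be found deterministically in time $M^{1+o(1)}$. By capacity scaling~\cite{Gab}, the time for capacities of $\beta$ bits is $M^{1+o(1)}\beta^{O(1)}$.

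Let $d=\lceil\sqrt{\log_2m}\,\rceil$, $\kappa=2^d$ and $\alpha=32^d$, so that $\kappa^d\ge m$. Start with $f=0$, and perform $T=\lceil\alpha^2\ln(2m\Lambda)\rceil$ rounds of the following steps.
\begin{itemize}[leftmargin=0.2in]
\item Construct the network $N$ of Lemma~\ref{l:proxy}.
\item Find a flow $\varphi$ of largest value in $N$ that is admissible for the supply $\gamma-\dv f$. This is one maximum flow computation, after adding a source and a sink.
\item Obtain $f'$ from Lemma~\ref{l:proxy}(ii), apply Lemma~\ref{l:store} to it, and call the result~$f$.
\end{itemize}

\subsection*{Correctness}
The flow $f$ stays admissible. Suppose that its value is $\mu-\Delta$ at the start of a round. By the augmenting path theorem, $H_f$ has a flow of value $\Delta$ that is admissible for $\gamma-\dv f$. By~(i), the value of $\varphi$ is at least $\Delta/\alpha$. By~(ii), the round raises the value of $f$ by at least $\Delta/\alpha^2$. Initially $\Delta\le m\Lambda$, so at the end $\Delta\le1/2$. Since $\mu$ is an integer, we obtain it by rounding the value of $f$ up.

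\subsection*{Running time}
Each round starts with an oracle of query time $2^{O(d)}$. It takes $2^{O(d)}m$ arithmetic operations, and one maximum flow computation on $2^{O(d)}m$ arcs. We choose this flow integral after clearing denominators. Lemma~\ref{l:store} involves no divisions, so all numbers are multiples of $256^{-dT}$. Their absolute values are at most $(m\Lambda)^{O(1)}$, since a replacement increases the total thickness by at most~$6W$. Thus they have $2^{O(d)}\log\Lambda$ bits. As $T=2^{O(d)}\log\Lambda$ and $2^{O(d)}=m^{o(1)}$, the total time is $m^{1+o(1)}(\log\Lambda)^{O(1)}$.
\end{proof}

\section{Dominoes and grids}\label{s:dom}

\subsection{From packings to flows}
Color the cell with lower left corner $(x,y)$ black if $x+y$ is even, and white otherwise. Every cell has exactly one diagonal whose endpoints have even coordinate sum. Let $G_R=(V,E)$ be the graph formed by these diagonals for the cells of~$R$, with unit capacities. We color each edge like its cell. A black cell and a white cell form a domino if and only if their edges have a common vertex.

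Let $\gamma(v)$ be the number of black edges at $v$ minus the number of white edges at~$v$. Then $|\gamma(v)|\le2$, and $\gamma(v)=0$ unless $v$ is a corner of~$R$. We take the vertices with $\gamma(v)\ne0$ as terminals, and $\gamma$ as the supply.

\begin{lem}\label{l:dom}
We have $\;2\nu(R)=|R|-\frac12\sum_v|\gamma(v)|+\mu$.
\end{lem}

\begin{proof}
Let $n_b$ be the number of black cells. By the K\"onig--Ore formula~\cite{LP}, the difference $n_b-\nu(R)$ is the maximum, over all sets of black cells, of the size of the set minus the number of its white neighbors.

For $Z\subseteq V$, let $e(Z)$ be the number of black edges with both ends in $Z$, minus the number of white edges with at least one end in~$Z$. The white neighbors of a set of black edges are exactly the white edges that meet their endpoints. Hence $n_b-\nu(R)=\max_Ze(Z)$. Let $\gamma(Z)=\sum_{v\in Z}\gamma(v)$, and let $\partial Z$ be the set of edges with exactly one end in~$Z$. Comparing the contributions of each edge, we see that $2e(Z)=\gamma(Z)-|\partial Z|$.

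Let $D$ be the sum of the positive supplies. The max-flow min-cut theorem gives $\mu=D-\max_Z\bigl(\gamma(Z)-|\partial Z|\bigr)$. Therefore $2\nu(R)=2n_b-D+\mu$. It remains to substitute $2n_b=|R|+\gamma(V)/2$ and $D=\frac12\bigl(\gamma(V)+\sum_v|\gamma(v)|\bigr)$.
\end{proof}

\subsection{From grids to woven networks}
Let $\Omega$ be a polygonal domain in the $(X,Y)$-plane, possibly with holes, of one of two types. Either all its sides are horizontal or vertical with half-integer coordinates, or they all lie on lines $X\pm Y\in\Z$. Denote by $G(\Omega)$ the graph formed by the unit edges of $\Z^2$ whose relative interiors lie in the interior of~$\Omega$, with unit capacities.

\begin{lem}\label{l:grid}
Suppose that $\Omega$ has at most $n$ corners, and that $G(\Omega)$ has at most $n$ terminals, with integer supplies of absolute value at most~$2$. In $O(n\log n)$ steps one can construct a woven network with the same~$\mu$, whose size, number of columns, widths and thicknesses are all $O(n)$.
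\end{lem}

\begin{proof}
Horizontal chords through the corners and the terminals cut $\Omega$ into $O(n)$ trapezoids, some of which may be triangles. Call a maximal horizontal path of $G(\Omega)$ a \emph{run}. A single vertex may be a run. The \emph{stack} of a trapezoid between heights $Y_0$ and $Y_1$ consists of its runs at heights $Y_0+1\le Y\le Y_1-1$. Stacks contain no terminals.

Group the vertical edges that do not join two runs of the same stack into \emph{seams}. A seam is a maximal set of such edges in consecutive columns that join the same two runs. Every seam, and every run outside the stacks, ends within bounded distance of a vertex of a trapezoid. So there are $O(n)$ of them. A plane sweep lists the stacks, the remaining runs and the seams in $O(n\log n)$ steps.

Make each remaining run a bar of thickness~$1$. Replace each stack of $k$ runs by one bar of thickness~$k$, spanning all columns that the stack meets. Make each seam a joint, and give all columns width~$1$. This is a woven network of size~$O(n)$.

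\subsection*{The stacks}
We claim that a stack and its bar can carry the same flows on their bottom and top edges. In one direction, add up the horizontal flows of the stack.

For the converse, number the levels of the stack $0,\dots,k$. The vertical edges at level $i$ occupy the columns $\lambda_i<X\le\rho_i$. Here $\lambda_i\le\rho_i$ are integers, and both are affine functions of $i$ with slopes in $\{0,\pm1\}$. The $i$-th run occupies the columns
\[
\min\{\lambda_{i-1},\lambda_i\}<X\le\max\{\rho_{i-1},\rho_i\}.
\]
Take a flow through the bar, with values $b_X$ on the bottom edges and $t_X$ on the top edges, and put $M=\sum b_X=\sum t_X$. On part of $\Z\times\{0,\dots,k\}$, prescribe the heights
\[
h(x,0)=\sum_{X\le x}b_X,\qquad h(x,k)=\sum_{X\le x}t_X,\qquad
h(x,i)=\begin{cases}0&\text{if }x\le\lambda_i,\\ M&\text{if }x\ge\rho_i.\end{cases}
\]
Any two prescribed values differ by at most the $\ell_1$ distance between their points. We check this case by case.
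\begin{itemize}[leftmargin=0.2in]
\item For points at levels $0$ and $k$, it follows from $|b_X|,|t_X|\le1$ and $|h(x,0)-h(x,k)|\le k$. The last difference is the flow along the bar.
\item We have $|h(x,0)|\le\max\{0,x-\lambda_0\}$. Since $\lambda_i\le\lambda_0+i$, every point $(x',i)$ with $x'\le\lambda_i$ is at distance at least $x-\lambda_0$ from $(x,0)$. The top level and the right side are symmetric.
\item We have $|M|\le\min\{\rho_0-\lambda_0,\ \rho_k-\lambda_k\}\le\rho_i-\lambda_i$ for every~$i$. A point $(x,i)$ with $x\le\lambda_i$ is at distance at least $\rho_i-\lambda_i$ from every point $(x',j)$ with $x'\ge\rho_j$.
\end{itemize}
Hence $h$ has a $1$-Lipschitz extension, namely $z\mapsto\min_{z'}\bigl(h(z')+\|z-z'\|_1\bigr)$, where $z'$ runs over the prescribed points. Its differences define a flow, as in Lemma~\ref{l:crit}. This flow vanishes on all edges that are missing from the stack, which proves the claim.

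\subsection*{The columns}
Mark the $O(n)$ columns that contain a terminal, or an end of a bar or a joint. The columns strictly between two consecutive marked ones are identical. Merge each such group into one column, whose width is the size of the group. This is a contraction, so the minimum cut does not decrease. It does not increase either. Indeed, given a cut, choose the column of the group in which the fewest vertical edges are cut, and copy its partition to the whole group. Neither the number of cut vertical edges, nor the number of cut edges in any bar, goes up.

Finally, an acyclic admissible flow carries at most $2n$ on each edge. We may therefore lower every width and thickness that exceeds $2n$ to~$2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The map $(x,y)\mapsto\bigl(\frac{x+y}2,\frac{y-x}2\bigr)$ takes $R$ to a domain $\Omega$ of the second type, and takes $G_R$ to~$G(\Omega)$. The area $|R|$ and the supply $\gamma$ are read off from the list of corners. Compute $\mu$ by Lemma~\ref{l:grid} and Theorem~\ref{t:woven}, and then $\nu(R)$ by Lemma~\ref{l:dom}.
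\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:paths}]
Translate $R$ so that the centers of its cells are integer points. We get a domain $\Omega$ of the first type. Apart from isolated cells, which can be discarded, $G(\Omega)$ is the graph of cells. Give the sources supply $1$ and the sinks supply~$-1$. By the integrality of maximum flows, the required number of paths is~$\mu$. Now apply Lemma~\ref{l:grid} and Theorem~\ref{t:woven}.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:fin-credit}
Lemma~\ref{l:crit} is a version for weighted rectangles of the boundary criterion in \cite[Lemma~2.2]{PST}, and \eqref{eq:ext} plays the role of the maximum height function there. Both are instances of McShane's extension of Lipschitz functions~\cite{McS}. Lemma~\ref{l:store} is modeled on the oracle for the maximum tiling in~\cite{PST}. The use of potentials on faces to describe planar flows is classical, see e.g.~\cite{MN}. The graph $G_R$ is the one that underlies the passage from domino tilings to alternating sign matrices in~\cite{EKLP}.

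\subsection{}\label{ss:fin-alg}
The algorithm of~\cite{AAAR} shrinks the region to a planar graph with $O(n^3)$ vertices, and then applies~\cite{BKMNW}. Our networks $N$ are not planar, because the rungs pass over the new rows. This is why we need the general flow algorithm of~\cite{BCK}.

Recursion over vertical slabs is familiar from the work of Clarkson, Kapoor and Vaidya on rectilinear shortest paths~\cite{CKV}. Obtaining an exact flow by repeatedly solving the residual problem approximately is also standard. So is keeping a recursion shallow in order to control the accumulated loss, see e.g.~\cite{Mad}. What is new here is Theorem~\ref{t:sub}, which supplies such an approximation for a directed residual network that is never written down.

\subsection{}\label{ss:fin-grid}
The direct approach to Theorem~\ref{t:paths} merges identical rows and columns, and runs a planar flow algorithm on the remaining $O(n^2)$ nodes. A close relative of this problem is the \emph{escape problem}, in which $n$ sources in a rectangle must be joined to its boundary by edge-disjoint paths. Chan, Chin and Ting~\cite{CCT} construct such paths in time $O(n^2)$. Theorem~\ref{t:paths} allows obstacles and arbitrary sinks, but it only finds the number of paths.

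\subsection{}\label{ss:fin-open}
The algorithm of~\cite{AAAR} also yields an implicit maximum packing. Ours ends with an oracle for a fractional flow, and we do not know how to round it in almost linear time. Can a maximum packing be made site-computable, in the sense of~\cite{PST}, after $n^{1+o(1)}$ preprocessing? It would also be interesting to know whether the factor $n^{o(1)}$ in Theorem~\ref{t:main} can be replaced by a power of~$\log n$.

\end{document}
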